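\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def \Z{\mathbb Z}
\def \Q{\mathbb Q}
\def \D{\mathcal D}
\def \F{\mathcal F}
\def \B{\mathcal B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\pr}{pr}

\title{Train tracks and decidability of full irreducibility in generalized Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an algorithm which decides whether an arbitrary automorphism of a non-solvable generalized Baumslag-Solitar group is fully irreducible. An earlier algorithm of Papin needs a train track representative as input and assumes that the automorphism is pseudo-atoroidal. We first prove that irreducible automorphisms always have train track representatives, even when the deformation space has infinite dimension. We then show that pseudo-periodic conjugacy classes of fully irreducible automorphisms come from the boundary of a surface, apart from one elementary family of groups. In particular they do not occur in non-unimodular groups.
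\end{abstract}

\section*{Introduction}

A generalized Baumslag-Solitar (GBS) group is the fundamental group of a finite graph of infinite cyclic groups. The basic examples are the groups
\[
 \BS(p,q)=\langle a,t \mid ta^pt^{-1}=a^q\rangle .
\]
Throughout the paper $G$ is a non-solvable GBS group. The minimal $G$-trees with infinite cyclic vertex and edge stabilizers form the \emph{cyclic deformation space} $\D$, which plays for $\Out(G)$ the role that outer space plays for $\Out(F_N)$.

The counterparts of free factors are the \emph{special factors} of Papin \cite{PapinWhitehead}. They are the non-cyclic subgroups carried by a connected subgraph of $T/G$, for some $T\in\D$. An outer automorphism $\Phi\in\Out(G)$ is \emph{fully irreducible} if no positive power of $\Phi$ preserves the conjugacy class of a proper special factor. A loxodromic element $g$ is \emph{simple} if it lies in a proper special factor. It is \emph{pseudo-periodic} for $\Phi$ if the translation lengths $\|\phi^n(g)\|_T$, $n\geq 0$, are bounded. This depends only on the conjugacy class of $g$, and not on $\phi\in\Phi$ or $T\in\D$. When there is no such element, $\Phi$ is \emph{pseudo-atoroidal}.

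Full irreducibility is decidable in $\Out(F_N)$ by work of Kapovich \cite{Kapovich14,Kapovich19}, which builds on the train tracks of Bestvina and Handel \cite{BH}. Papin \cite[Theorem 1]{PapinDetection} proved that it is decidable in $\Out(G)$ under two hypotheses: $\Phi$ is pseudo-atoroidal, and a train track representative of $\Phi$ is given. We remove both.

\begin{theointro}\label{theo:main}
There is an algorithm which takes a non-solvable GBS group $G$ and any $\Phi\in\Out(G)$, and decides whether $\Phi$ is fully irreducible.
\end{theointro}

Here $G$ is given by a graph of groups and $\Phi$ by the images of the generators. Each of the two hypotheses corresponds to a problem left open in \cite{PapinDetection}, and we solve these problems separately.

\paragraph{Existence of train track representatives.}

We call $\Phi$ \emph{irreducible} if it preserves no non-empty proper system of special factors (Definition \ref{def:irr}). Fully irreducible automorphisms are irreducible.

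\begin{theointro}\label{theo:tt}
Every irreducible outer automorphism of a non-solvable GBS group has a train track representative $f:T\to T$ with $T\in\D$ and with irreducible transition matrix.
\end{theointro}

For groups with no non-trivial integer modulus this follows from results of Forester \cite{Forester} and Meinert \cite{Meinert}. Lyman \cite{Lyman} constructed relative train tracks under either of two finiteness hypotheses, and Bouette \cite{Bouette} treated $\BS(p,pn)$ in a different deformation space. The obstacle in general, pointed out in \cite{Lyman}, is that the Bestvina-Handel algorithm might create more and more vertices of valence two in $T/G$. Such a vertex cannot be removed in the usual way if one of its edge groups is smaller than the other.

We use the moves of Bestvina and Handel, but we minimize a different quantity: the growth rate $\mu(f)$ of the number of preimages of a point of the tree. This count takes the indices of edge groups into account. We show that a bound on $\mu(f)$ gives a bound on the number of edges of $T/G$.

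\paragraph{Pseudo-periodic conjugacy classes.}

A fully irreducible automorphism of $F_N$ with a periodic conjugacy class comes from a surface with one boundary component \cite[Theorem 4.1]{BH}. We prove an analogue for GBS groups. We exclude the groups $\langle a,b\mid a^p=b^q\rangle$ with $p,q$ prime, which have no proper special factor at all.

\begin{theointro}\label{theo:surface}
Suppose that $G$ is not isomorphic to $\langle a,b\mid a^p=b^q\rangle$ with $p,q$ prime. Let $\Phi\in\Out(G)$ be fully irreducible and not pseudo-atoroidal. Then $G$ has an infinite cyclic normal subgroup $C$ such that $G/C$ acts properly and cocompactly on a contractible surface with boundary. The action is transitive on the boundary components, and the pseudo-periodic elements are the loxodromic elements which preserve a boundary component.
\end{theointro}

\begin{corintro}\label{cor:nonunimodular}
If $G$ is not unimodular, every fully irreducible element of $\Out(G)$ is pseudo-atoroidal.
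\end{corintro}

The same argument lets us decide, given an expanding train track representative, whether there is a simple pseudo-periodic element (Proposition \ref{prop:decidesimple}). This is the test that was missing in \cite{PapinDetection}. As another consequence, the strong contraction theorem of \cite{PapinAxes} applies to every fully irreducible automorphism of a non-unimodular GBS group with first Betti number at least $3$. That paper also contains an example of such an automorphism.

We work in the full space $\D$, as in \cite[Theorem 1]{PapinDetection}. We do not treat the variant for restricted deformation spaces which is also considered there.

\bigskip

Section \ref{sec:trees} contains background. In Section \ref{sec:chains} we show that a bounded number of iterates of any loxodromic element under an irreducible automorphism cross every edge of every graph of groups. Theorem \ref{theo:tt} is proved in Section \ref{sec:tt} and Theorem \ref{theo:surface} in Section \ref{sec:nielsen}. Section \ref{sec:algo} describes the algorithm.

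\section{Trees and special factors}\label{sec:trees}

\subsection{The cyclic deformation space}

Trees are simplicial and actions have no inversion. We use the following standard facts \cite{Forester,GL07,Levitt,Serre}.

Trees in $\D$ are locally finite and have finite quotient, and $G$ preserves no end and no line in them. They all have the same elliptic subgroups, so the words \emph{elliptic} and \emph{loxodromic} need no reference to a tree. Both notions are invariant under $\Aut(G)$. Conversely, a minimal $G$-tree with these elliptic subgroups belongs to $\D$. A cocompact tree with no vertex of valence one is minimal. A finitely generated subgroup which is not elliptic contains a loxodromic element. Under an equivariant map between trees, the image of the axis of an element contains its axis in the target.

Non-trivial elliptic subgroups are pairwise commensurable. If $a\neq1$ is elliptic and $ga^pg^{-1}=a^q$ with $p,q\neq0$, then $p/q$ is the \emph{modulus} of $g$. It defines a homomorphism $G\to\Q^*$, and $G$ is \emph{unimodular} if its image lies in $\{\pm1\}$. Since $G$ contains a non-abelian free group acting freely, some loxodromic element has modulus $1$. Such an element commutes with a non-trivial elliptic element, which then fixes its axis pointwise.

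A \emph{direction} at a vertex $v$ is an edge $e$ with origin $v$, and its \emph{label} is the index $[G_v:G_e]$. A \emph{turn} is a pair of distinct directions at a vertex.

\begin{lem}\label{lem:blowup}
Let $T\in\D$. Suppose that the directions at each vertex are partitioned in a $G$-invariant way, with at least two parts at some vertex. Then some tree of $\D$ has an orbit of edges which is avoided by the axis of $g$, for every loxodromic $g$ whose axis in $T$ only crosses turns contained in a part.
\end{lem}

\begin{proof}
Replace each vertex having several parts by a star with one leaf for each part, and attach the edges of each part to the corresponding leaf. The new tree has the same elliptic subgroups and no vertex of valence one. The axes in question avoid the stars' edges.
\end{proof}

\begin{lem}\label{lem:flat}
In every $T\in\D$ there is an axis all of whose edges have the same stabilizer.
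\end{lem}

\begin{proof}
Let $h$ be a loxodromic element commuting with an elliptic element $a\neq 1$, and let $\ell$ be its axis. Choose an edge $e\subset\ell$ minimizing $[G_e:\langle a\rangle]$. Let $\sigma$ be the maximal subpath of $\ell$ through $e$ whose edges all have stabilizer $C=G_e$. If $\sigma$ is unbounded, then $h$ normalizes $C$ and $\sigma=\ell$.

Otherwise $\sigma=[u,v]$. We have $G_v\neq C$, since otherwise the next edge of $\ell$ would have a stabilizer strictly smaller than $C$. Likewise $G_u\neq C$. Take $x\in G_u\setminus C$ and $y\in G_v\setminus C$. Then $xy$ is loxodromic, and its axis is a union of translates of $\sigma$ by elements of $\langle x,y\rangle$. This group centralizes $C$.
\end{proof}

\subsection{Systems of special factors}

A \emph{subforest} $Y$ of $T\in\D$ will always be $G$-invariant and contain all vertices. The stabilizer of a component of $Y$ acts cocompactly on it. So it is non-elliptic exactly when the component is infinite, and then the component contains an axis. Such a component is \emph{essential}, and $Y$ is essential if it has one. Collapsing the components of an inessential subforest gives a tree of $\D$.

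The stabilizers of the essential components form the \emph{special factor system} $\F(Y)$, whose members are special factors. The system is \emph{proper} if $Y\neq T$, that is, if $\F(Y)\neq\{G\}$. It consists of finitely many conjugacy classes. Distinct members have elliptic intersection, and each member is its own normalizer. A loxodromic element is simple if and only if its axis avoids an orbit of edges in some tree of $\D$.

\begin{defi}\label{def:irr}
An outer automorphism is \emph{irreducible} if it preserves no non-empty proper special factor system.
\end{defi}

This follows the convention of \cite{BH}. A system preserved by $\Phi$ contains a conjugacy class preserved by a power of $\Phi$, so fully irreducible automorphisms are irreducible.

Write $\F\sqsubset\F'$ if every member of $\F$ is contained in a member of $\F'$. Let $\F\wedge\F'$ be the set of non-elliptic intersections $A\cap A'$ with $A\in\F$ and $A'\in\F'$.

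\begin{lem}\label{lem:meet}
Let $\F,\F'$ be special factor systems. There are $T\in\D$ and subforests $Y\subset Y'$ of $T$ with $\F(Y)=\F\wedge\F'$ and $\F(Y')=\F'$.
\end{lem}

\begin{proof}
We use \cite[Proposition 2.2]{GLJSJ}. If the edge stabilizers of a $G$-tree $S'$ are elliptic in a $G$-tree $S$, then $S'$ has a refinement whose elliptic subgroups are those elliptic in both trees, and whose edge stabilizers fix an edge in $S$ or in $S'$.

Let $S,S'$ be obtained by collapsing subforests which define $\F,\F'$. Their edge stabilizers are elliptic in $\D$. Refine $S'$ using $S$ to get $S''$. The non-elliptic vertex stabilizers of $S''$ form $\F\wedge\F'$. Then refine $S''$ using any tree of $\D$, to get $T\in\D$. Let $Y$ and $Y'$ be the subforests collapsed by $T\to S''$ and $T\to S'$.
\end{proof}

\section{Chains of special factors}\label{sec:chains}

Chains of special factors can be arbitrarily long, already in $\BS(2,4)$ \cite{PapinWhitehead}. We show that all but boundedly many steps of a chain only add roots. The invariants we use are close to those behind the descending chain condition of \cite{PapinWhitehead} and to the big subgroups of \cite{GL07}.

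\subsection{Peaks}

Let $A$ be the stabilizer of a component $Z$ of a subforest, and let $\Gamma=Z/A$. The first Betti number $b(A)$ of $\Gamma$ is the rank of the quotient of $A$ by the subgroup generated by its elliptic elements. A \emph{peak} of $A$ is a maximal elliptic subgroup of $A$ which is its own normalizer in $A$. Let $s(A)$ be the number of $A$-conjugacy classes of peaks.

Peaks can be read in $\Gamma$. A \emph{plateau} is a component of the graph formed by the vertices of $\Gamma$ and the edges with both labels equal to $1$. A \emph{summit} is a plateau which is a tree and at which all other edges of $\Gamma$ have label greater than $1$.

A vertex group $R$ is maximal elliptic in $A$ exactly when all other edges at its plateau have label greater than $1$. In that case $N_A(R)/R$ acts freely on the fixed subtree of $R$ in $Z$, with the plateau as quotient. Hence conjugacy classes of peaks correspond to summits. If $\Gamma$ is a tree, it has a summit, and $A$ is elliptic exactly when the summit is unique.

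For a special factor $A$ set
\[
 \kappa(A)=4b(A)+2s(A)-3 .
\]
Since $b(A)\geq1$ or $s(A)\geq2$, we have $\kappa(A)\geq1$ and $s(A)\leq2\kappa(A)$. Let $\kappa(\F)$ be the sum of $\kappa(A)$ over the conjugacy classes in a system $\F$.

An elliptic element of a special factor $A$ is \emph{isolated in $A$} if it commutes with no loxodromic element of $A$. A generator of a peak is isolated. Two distinct peaks generate a non-elliptic subgroup which centralizes their intersection, so an isolated element lies in at most one peak.

For a peak $R$ of $A$, let $R^\circ$ be the subgroup generated by the elements of $R$ which are not isolated in $A$. It is non-trivial, because it contains $R\cap hRh^{-1}$ for $h\in A\setminus R$. The \emph{prominence} of $R$ is $\pr(R)=[R:R^\circ]$. All these notions are invariant under $\Aut(G)$.

\begin{lem}\label{lem:kappa}
If $\F\sqsubset\F'$, then $\kappa(\F)\leq\kappa(\F')$. Suppose that equality holds. Then inclusion induces a bijection between the conjugacy classes in $\F$ and in $\F'$. Moreover, for $A\in\F$ contained in $A'\in\F'$:
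\begin{enumerate}[label=(\roman*)]
\item an elliptic element of $A$ is isolated in $A$ if and only if it is isolated in $A'$;
\item each peak $R$ of $A$ lies in a unique peak $R'$ of $A'$, this induces a bijection on conjugacy classes of peaks, and $(R')^\circ=R^\circ$;
\item if $R'=R$ for all peaks $R$ of $A$, then $A'=A$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:meet} the systems come from nested subforests $Y\subset Y'$. By induction we may assume that $Y'$ is obtained by adding the orbit of one edge $e$. This creates no summit. It lowers the number of summits by at most one, and only if $e$ has label $1$ at a summit.

If $e$ joins a component of $Y/G$ to itself, the Betti number increases, and so does $\kappa$. If $e$ joins two essential components, $\kappa$ increases by at least $3-2$. If $e$ joins two inessential components, either the system is unchanged or $\kappa$ increases.

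It remains to consider the case where $e$ joins an essential and an inessential component of $Y/G$. Then $\kappa$ increases by $2$ unless a summit is lost, in which case it is unchanged. Suppose that a summit is lost. Let $A$ and $\hat R$ be the stabilizers of the components of $Y$ at the ends of $e$, with $\hat R$ elliptic. The new member is $A'=A*_{G_e}\hat R$. If $G_e=\hat R$, nothing changes. Otherwise $G_e$ is a peak $R$ of $A$. The peaks of $A'$ are then, up to conjugacy, $\hat R$ and the peaks of $A$ not conjugate to $R$.

Let $S$ be the Bass-Serre tree of $A*_R\hat R$. An element of $\hat R\setminus R$ fixes a single vertex of $S$, so its centralizer in $A'$ is $\hat R$ and it is isolated.

Now let $a$ be isolated in $A$. The edges of $S$ at the vertex fixed by $A$ have pairwise distinct stabilizers, which are peaks of $A$. So $a$ fixes at most one of them. If it fixes none, its centralizer in $A'$ lies in $A$. If it fixes one, we may assume that $a\in R$. Since $\hat R$ centralizes $a$ and is transitive on the edges at its vertex, the fixed set of $a$ in $S$ is the star of that vertex. Thus the centralizer of $a$ is $\hat R$. In both cases $a$ is isolated in $A'$. This proves (i), and (ii) and (iii) follow.
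\end{proof}

\begin{cor}\label{cor:invariant}
Let $\phi\in\Aut(G)$. If $\phi\F\sqsubset\F$, then $\phi\F=\F$.
\end{cor}

\begin{proof}
The two systems have the same $\kappa$ and the same product of prominences. In Lemma \ref{lem:kappa} we have $\pr(R')=[R':R]\pr(R)$, so $R'=R$ for every peak.
\end{proof}

A tree of $\D$ is \emph{reduced} if every edge of its quotient is a loop or has both labels greater than $1$. Equivalently, every orbit of edges spans an essential subforest. Collapsing a maximal inessential subforest gives a reduced tree.

\begin{cor}\label{cor:nofactor}
Let $\Gamma$ be the quotient of a reduced tree of $\D$. Then $G$ has no proper special factor if and only if $\Gamma$ is a single edge with distinct endpoints and prime labels.
\end{cor}

\begin{proof}
If $\Gamma$ has several edges, any one of them carries a proper special factor. If $\Gamma$ is a single loop, both labels exceed $1$ because $G$ is not solvable. Separate the two ends of the loop by a new edge with labels $(1,1)$; the old edge then carries a proper special factor. If $\Gamma$ is a segment with labels $(p'p'',q)$ and $p',p''>1$, replace it by two edges with labels $(p',1)$ and $(p'',q)$, and use the second one.

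Finally let $G=\langle a,b\mid a^p=b^q\rangle$ with $p,q$ prime. Then $\kappa(G)=1$, so the equality case of Lemma \ref{lem:kappa} applies to any special factor $A\subset G$. The non-isolated elements of $\langle a\rangle$ form $\langle a^p\rangle$. A peak of $A$ contained in $\langle a\rangle$ contains $\langle a^p\rangle$ and has an isolated generator, so it equals $\langle a\rangle$. The same holds for $b$ and for conjugates. Hence $A=G$.
\end{proof}

\subsection{Iterates of an element under an irreducible automorphism}

Set $\kappa=\kappa(G)$ and $m=2\kappa(\kappa+1)$.

\begin{prop}\label{prop:fill}
Let $\Phi$ be irreducible, let $\phi\in\Phi$ and let $g$ be loxodromic. In every tree of $\D$, every orbit of edges is crossed by the axis of one of $g,\phi(g),\dots,\phi^m(g)$.
\end{prop}

\begin{proof}
Otherwise each of these elements lies in a member of one proper system $\F$. For $0\leq j\leq m$ set
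\[
 \F_j=\F\wedge\phi^{-1}\F\wedge\dots\wedge\phi^{-j}\F .
\]
These systems are proper. They are non-empty, since $g$ lies in a member of each. We have $\F_{j+1}=\F_j\wedge\phi^{-1}\F_j$. The integers $\kappa(\F_j)$ are non-increasing and lie in $[1,\kappa]$, so they are constant for $j$ in an interval $[j_0,j_1]$ with $j_1-j_0\geq2\kappa+2$.

For $j$ in this interval, Lemma \ref{lem:kappa} identifies the conjugacy classes of peaks of members of $\F_j$ with a fixed set $P$, of size at most $2\kappa$. Let $\pi_j(\alpha)$ be the prominence of $\alpha\in P$ in $\F_j$. The relation $\phi\F_{j+1}\sqsubset\F_j$ induces a permutation $\sigma$ of $P$. It does not depend on $j$, by the uniqueness in Lemma \ref{lem:kappa} (ii). We claim that
\begin{equation}\label{eq:gcd}
 \pi_{j+1}(\alpha)=\gcd\big(\pi_j(\alpha),\pi_j(\sigma\alpha)\big)\qquad\text{for }j_0<j<j_1 .
\end{equation}

Represent $\alpha$ by a peak $R$ of $A\in\F_{j+1}$, and write $A=A_1\cap A_2$ with $A_1\in\F_j$ and $A_2\in\phi^{-1}\F_j$. Let $R_i$ be the peak of $A_i$ containing $R$. Then $R=R_1\cap R_2$ by maximality of $R$, and $R^\circ=R_1^\circ=R_2^\circ$. Both $\F_j$ and $\phi^{-1}\F_j$ are contained in $\phi^{-1}\F_{j-1}$, and all three systems have the same $\kappa$. So $A_1,A_2$ lie in one member of $\phi^{-1}\F_{j-1}$, and $R_1,R_2$ lie in the unique peak $R_3$ of that member which contains $R$. In the finite cyclic group $R_3/R^\circ$, the images of $R_1$ and $R_2$ have orders $\pi_j(\alpha)$ and $\pi_j(\sigma\alpha)$. This proves \eqref{eq:gcd}.

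By induction, $\pi_{j_0+1+k}(\alpha)$ is the greatest common divisor of the numbers $\pi_{j_0+1}(\sigma^i\alpha)$ for $0\leq i\leq k$. Hence $\pi_{j+1}=\pi_j$ for $j=j_0+1+2\kappa$. Lemma \ref{lem:kappa} gives $\F_{j+1}=\F_j$, so $\phi\F_j\sqsubset\F_j$. By Corollary \ref{cor:invariant} this contradicts irreducibility.
\end{proof}

\section{Train track representatives}\label{sec:tt}

\subsection{Counting preimages}

A \emph{representative} of $\Phi$ is a map $f:T\to T$, with $T\in\D$, which is $\phi$-equivariant for some $\phi\in\Phi$ and sends vertices to vertices and edges to edge paths. These paths may be trivial or may backtrack. The map is \emph{tight} if they are geodesics. It is a \emph{train track map} if every iterate of $f$ is injective on every edge. By Corollary \ref{cor:invariant}, if $f$ preserves an essential subforest $Y\neq T$, then $\Phi$ is not irreducible.

The \emph{transition matrix} $A(f)$ counts how many times $f(e)$ crosses the orbit of $e'$. Suppose that it is irreducible, with Perron-Frobenius eigenvalue $\lambda$. If $\lambda=1$, then $f$ sends edges to edges and is a train track map. If $\lambda>1$, we call $f$ \emph{expanding}. In that case we use the corresponding eigenvector to put a metric on $T$, and we parametrize $f$ so that it stretches every edge uniformly by $\lambda$.

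We need a second matrix, also indexed by orbits of unoriented edges. Let $M(f)_{e',e}$ be the total number of times that the images of all translates of $e$ cross the single edge $e'$. If $f(e)=e_1\cdots e_n$, then
\[
 M(f)_{e',e}=\sum_{i\,:\,e_i\in G\cdot e'}[G_{e_i}:\phi(G_e)] .
\]
Thus $M(f)$ is a non-negative integer matrix with the same zero entries as $A(f)$. Let $\mu(f)$ be its spectral radius. The definition of $M$ extends to equivariant maps between different trees, and $M(q\circ p)=M(q)M(p)$ for compositions without tightening.

We use the following facts about non-negative matrices \cite{Seneta}. The spectral radius does not increase when entries are decreased or when one passes to a principal submatrix. It decreases strictly on passing to a proper principal submatrix of an irreducible matrix. It is at most $\mu$ if $Mw\leq\mu w$ for a positive vector $w$.

\subsection{A bound on the number of edges}

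A vertex of $T$ is \emph{redundant} if it has valence two in $T$ and its stabilizer fixes both adjacent edges.

\begin{prop}\label{prop:bound}
For every $L\geq1$ there is a constant $E=E(G,L)$ with the following property. Let $f:T\to T$ represent an irreducible outer automorphism. Suppose that $M(f)$ is irreducible, that $\mu(f)\leq L$ and that $T$ has no redundant vertex. Then $T$ has at most $E$ orbits of edges.
\end{prop}

\begin{proof}
Let $w$ be the positive vector with $M(f)w=\mu(f)w$ and smallest entry $1$. View it as a $G$-invariant function on edges. If $f(e)$ crosses $e'$, then $[G_{e'}:\phi(G_e)]\,w(e)\leq L\,w(e')$. By induction,
\begin{equation}\label{eq:width}
 [G_{e'}:\phi^k(G_e)]\,w(e)\leq L^k\,w(e')\qquad\text{whenever $f^k(e)$ crosses $e'$.}
\end{equation}
Every edge on the axis of $\phi^k(g)$ is crossed by $f^k(e)$ for some edge $e$ on the axis of $g$. Set $c=L^m$.

\medskip\noindent\emph{Step 1: collapsing the edges of large weight.}
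Let $g$ be loxodromic. By Proposition \ref{prop:fill}, the axis of some $\phi^k(g)$ with $k\leq m$ crosses an edge of weight $1$. By \eqref{eq:width}, the axis of $g$ crosses an edge of weight at most $c$. So the edges of weight greater than $c$ span an inessential subforest. Extend it to a maximal inessential subforest and collapse it. We get a reduced tree $\bar T$ whose edges all have weight at most $c$.

Every vertex of $\bar T/G$ is a summit or carries a loop. Therefore $\bar T/G$ has at most $n=s(G)+2b(G)$ vertices and at most $n$ edges.

\medskip\noindent\emph{Step 2: the labels at a vertex of $\bar T$ are comparable.}
By Lemma \ref{lem:flat}, choose $g$ such that all edges of its axis in $T$ have the same stabilizer $C$. Let $k\leq m$. By \eqref{eq:width}, every edge $e'$ on the axis of $\phi^k(g)$ in $\bar T$ satisfies $[G_{e'}:\phi^k(C)]\leq c^2$. So the two labels of any turn crossed by this axis have ratio at most $c^2$.

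At a vertex $v$ of $\bar T$, consider the graph whose vertices are the $G_v$-orbits of directions. Join two orbits when a translate of one of these $m+1$ axes crosses a turn between them. This graph is connected, by Lemma \ref{lem:blowup} and Proposition \ref{prop:fill}. It has at most $2n$ vertices, so any two labels at $v$ have ratio at most $c^{4n}$.

\medskip\noindent\emph{Step 3: the labels of $\bar T$ are bounded.}
There are finitely many conjugacy classes of peaks of $G$. Hence there is $d\geq1$, depending only on $G$, such that every peak has a subgroup of index at most $d$ generated by a non-isolated element.

If no label at $v$ equals $1$, then $G_v$ is a peak. A non-isolated element of $G_v$ fixes an axis, so it fixes an edge at $v$. In all cases some label at $v$ is at most $d$. By Step 2, the valence of $v$ in $\bar T$ is at most $\nu=2ndc^{4n}$.

\medskip\noindent\emph{Step 4: conclusion.}
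The preimage in $T$ of a vertex of $\bar T$ is a finite tree with at most $\nu$ edges leaving it. Since $T$ has no vertex of valence one, this preimage contains at most $\nu$ branch points of $T$, each of valence at most $\nu$.

Every edge of $T$ contains a branch point. Indeed, otherwise each of its endpoints would have valence two and a stabilizer exchanging the adjacent edges, and $T$ would be a line. We may therefore take $E=n\nu^2$.
\end{proof}

\subsection{Construction of a train track map}

Fix an irreducible $\Phi$. Call a representative $f$ \emph{normal} if it is tight, $M(f)$ is irreducible and the tree has no redundant vertex. The next two lemmas are the moves of \cite[Section 1]{BH}, with $M$ in place of the transition matrix.

\begin{lem}\label{lem:normal}
For every representative $f$ of $\Phi$ there is a normal representative $f'$ with $\mu(f')\leq\mu(f)$.
\end{lem}

\begin{proof}
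Tightening does not increase any entry of $M(f)$. If $M(f)$ is reducible, then $f$ preserves a proper subforest with at least one edge. This subforest is inessential because $\Phi$ is irreducible. Collapsing it replaces $M(f)$ by a principal submatrix.

Suppose that $M(f)$ is irreducible and that $v$ is redundant. The two edges $e_1,e_2$ at $v$ have the same stabilizer. They lie in distinct orbits, as $T$ is not a line. Let $w>0$ satisfy $M(f)w=\mu(f)w$, and number the edges so that $w(e_1)\leq w(e_2)$.

Let $p:T\to T'$ collapse the orbit of $e_2$. Let $q:T'\to T$ stretch $p(e_1)$ over $e_1\cup e_2$ and be the natural identification on the other orbits of edges. The restriction $w'$ of $w$ to the edges of $T'$ satisfies $M(q)w'\leq w$ and $M(p)w=w'$. Hence $M(pfq)w'\leq\mu(f)w'$, and $\mu(pfq)\leq\mu(f)$.

Both of the last two operations lower the number of orbits of edges. So finitely many operations lead to a normal representative.
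\end{proof}

For an expanding $f$, let $T^{(n)}$ be the subdivision of $T$ at the preimages of vertices under $f^n$. Then $f$ sends edges of $T^{(n)}$ to edges of $T^{(n-1)}$, and the edge lengths of $T^{(n)}$ tend to $0$. Viewing $f$ as a self-map of $T^{(n)}$ does not change $\mu(f)$, since it only exchanges the order of factors in products of matrices. The matrix remains irreducible, because $f^n$ maps each new edge onto an edge of $T$.

\begin{lem}\label{lem:fold}
If a normal representative $f$ is not a train track map, there is a representative $f''$ with $\mu(f'')<\mu(f)$.
\end{lem}

\begin{proof}
The map $f$ is expanding. Some iterate fails to be locally injective at an interior point of an edge. Replacing this point by the last of its images which is not a vertex, we find an interior point $x$ of an edge and $k\geq1$ such that $f(x)$ is a vertex and $f^k$ is not locally injective at $x$.

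Take $n>k$, and let $\alpha,\beta$ be the edges of $T^{(n)}$ with origin $x$. Then $f^k(\alpha)=f^k(\beta)$. For $1\leq i<k$, the paths $f^i(\alpha)$ and $f^i(\beta)$ start at a vertex of $T$. So for large $n$ they avoid the orbit of $x$.

Fold $f^i(\alpha)$ with $f^i(\beta)$ equivariantly, for all $0\leq i<k$. These identifications respect the subdivision $T^{(n)}$, so they form a finite sequence of folds and give a simplicial map $p$ onto a tree $T'$ (see \cite{BF}). Since $f^k$ factors through $p$, the tree $T'$ has the same elliptic subgroups as $T$. The identifications are compatible with $f$, so $f$ induces $f':T'\to T'$ with $f'p=pf$.

The matrix $M(f')$ is irreducible. If $w$ is a positive eigenvector for the matrix of $f$ on $T^{(n)}$, then $M(p)w$ is a positive eigenvector of $M(f')$ with the same eigenvalue. Thus $\mu(f')=\mu(f)$.

The vertex $p(x)$ has valence one, so the minimal subtree $T''$ of $T'$ is proper. Let $f'':T''\to T''$ be $f'$ followed by the projection to $T''$. Then $M(f'')$ is a proper principal submatrix of $M(f')$, and $\mu(f'')<\mu(f)$.
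\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:tt}]
On any $T\in\D$ we obtain a representative by sending each vertex $v$ equivariantly to a vertex fixed by $\phi(G_v)$. So there is a normal representative $f_0$, by Lemma \ref{lem:normal}. Let $L=\mu(f_0)$.

If $f$ is normal and $\mu(f)\leq L$, then $M(f)$ has size at most $E=E(G,L)$ by Proposition \ref{prop:bound}. Its entries are then at most $L^E$, since it is an irreducible non-negative integer matrix. There are finitely many such matrices, so some normal representative minimizes $\mu$. By Lemmas \ref{lem:fold} and \ref{lem:normal} it is a train track map.
\end{proof}

\section{Nielsen paths and pseudo-periodic elements}\label{sec:nielsen}

A \emph{pseudo-periodic axis} is the axis of a pseudo-periodic element. Theorem \ref{theo:surface} will follow from the next statement.

\begin{theo}\label{theo:structure}
Let $\Phi$ have an expanding train track representative. Suppose that $\Phi$ has pseudo-periodic elements and that none of them is simple. Then there is $T\in\D$ such that:
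\begin{enumerate}[label=(\roman*)]
\item every edge of $T$ lies on exactly two pseudo-periodic axes;
\item for every vertex $v$, the graph whose vertices are the directions at $v$ and whose edges are the pseudo-periodic axes through $v$ is a cycle;
\item if all loxodromic elements of a subgroup are pseudo-periodic, they all have the same axis;
\item the pseudo-periodic axes form a single $G$-orbit.
\end{enumerate}
\end{theo}

We assume the hypotheses of the theorem until the end of its proof. The argument of \cite{BH} for free groups compares lengths with the volume of the quotient graph, which some folds of GBS trees leave unchanged. We count preimages in the tree instead. Nielsen paths define a forest on the points of $T$. The sets $f^{-k}(y)$ span large finite subforests with boundedly many leaves, and this will force all valences to be two.

\subsection{Nielsen paths and rungs}

Let $f:T\to T$ be an expanding train track map for $\Phi$. Two points are \emph{eventually identified} if some $f^k$ sends them to the same point. A turn is \emph{illegal} if some iterate sends its two directions to the same direction. A path is \emph{legal} if it crosses no illegal turn.

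Each edge has a translate in the interior of an iterated image of an edge, so it lies on a legal line. A long legal path crosses some orbit of edges twice with the same orientation, so there is a loxodromic element with legal axis. Such an element is not pseudo-periodic. By bounded cancellation there is a constant $C_f$ such that $d(f^k(x),f^k(x'))\to\infty$ whenever $[x,x']$ contains a legal segment longer than $C_f$.

A \emph{periodic indivisible Nielsen path} (pINP) is a segment $[p,p']$ with exactly one illegal turn, such that $f^n(p)=hp$ and $f^n(p')=hp'$ for some $n\geq1$ and $h\in G$. Its two maximal legal subsegments are its \emph{legs}; they have the same length. Write $[f(\eta)]$ for the tightened image of a path $\eta$. The map $\eta\mapsto[f(\eta)]$ sends the set of pINPs onto itself. We use two results of Papin \cite[Section 3]{PapinDetection}.
\begin{enumerate}[label=(N\arabic*)]
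\item There are finitely many orbits of pINPs. After a subdivision which keeps $f$ a train track map, their endpoints are vertices.
\item The pINPs contained in a pseudo-periodic axis tile this axis, and the turns between consecutive ones are legal.
\end{enumerate}

Call a pINP \emph{axial} if it is contained in a pseudo-periodic axis. By (N2), the tightened image of an axial pINP is axial.

A \emph{Nielsen class} is an equivalence class of vertices for the relation generated by being the two endpoints of a pINP. The class of a pINP is the class of its endpoints. The map $f$ sends each class into a class. If $p,p'$ lie in one class, then $d(f^k(p),f^k(p'))$ is bounded. In particular, every loxodromic element preserving a class is pseudo-periodic.

A point of $T$ is \emph{generic} if none of its iterated images is a vertex. Let $\eta$ be a pINP and let $t>0$ be less than the length of its legs. Suppose that the two points of $\eta$ at distance $t$ from its endpoints are generic. We then say that they are joined by the \emph{rung} of $\eta$ at \emph{level} $t$. A rung has the class of $\eta$, and it is axial if $\eta$ is.

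The map $f$ either identifies the two ends of this rung, or sends them to the ends of the rung of $[f(\eta)]$ at level $\lambda t$. So the ends of a rung are eventually identified, and every rung is the image of a rung.

\begin{lem}\label{lem:connected}
One can choose $f$ so that the endpoints of pINPs are vertices and, for every generic $y$ and every $k\geq1$, any two points of $f^{-k}(y)$ are joined by a path of rungs within $f^{-k}(y)$.
\end{lem}

\begin{proof}
Start with any expanding train track map $f:T\to T$ for $\Phi$. The map $f:T^{(1)}\to T$ is simplicial with finite fibres. As long as two consecutive edges of a pseudo-periodic axis have the same image in $T$, fold them equivariantly. The fibres get smaller, so the process stops.

We obtain $f=q\circ p$, where $p:T\to T_1$ is $G$-equivariant and $q:T_1\to T$ is simplicial, $\phi$-equivariant and injective on pseudo-periodic axes. Since $p$ is injective on legal lines, $T_1$ has no vertex of valence one, and $T_1\in\D$. Set $f_1=p\circ q$. The identities $qf_1^k=f^kq$ and $f_1^{k+1}=pf^kq$ show that $f_1$ is an expanding train track map for $\Phi$.

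At each fold, the two folded edges have preimages on a common pseudo-periodic axis of $T$. By induction on the folds we get:
\begin{itemize}
\item[($*$)] two generic points with the same image under $p$ are linked by a chain in which consecutive points lie on a common pseudo-periodic axis and have the same image under $f$.
\end{itemize}

Repeat the construction to get simplicial surjections $\cdots\to T_2\to T_1\to T$. We claim that one of them is an isomorphism. It suffices to bound the fibres over edges of the composite maps $Q_n:T_n\to T$, independently of $n$.

Twist the action on $T_n$ by $\phi^{-n}$, so that $Q_n$ is $G$-equivariant. Fix a pseudo-periodic element $g$. Then $Q_n$ maps the axis of $g$ in $T_n$ isomorphically onto its axis in $T$. Since $g$ is not simple, its axis crosses every orbit of edges of $T_n$. The number of these orbits is therefore bounded, and it remains to bound the indices $i(e)=[G_{Q_n(e)}:G_e]$.

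Let $h$ be a loxodromic element commuting with an elliptic element $a\neq1$, and fix an edge $e_0$ on its axis in $T$. Some edge $e$ on its axis in $T_n$ maps to $e_0$. It is fixed by $a$, so $i(e)\leq i_0=[G_{e_0}:\langle a\rangle]$. Replace $e$ by a translate on the axis of $g$. Every orbit of edges contains an edge $e'$ between $e$ and $ge$, and $G_{e'}\supset G_e\cap G_{ge}$. This intersection has index at most $i_0^2$ in $G_{Q_n(e)}\cap G_{gQ_n(e)}$. The index of the latter group in $G_{Q_n(e')}$ is bounded in terms of the axis of $g$ in $T$. The claim follows.

We may thus assume that $q$ is an isomorphism, so that ($*$) applies to the fibres of $f$. Subdivide as in (N1). By (N2), distinct generic points on a pseudo-periodic axis with the same image under $f$ lie in one pINP, and they are the ends of a rung. This proves the lemma for $k=1$. The general case follows by induction, because every rung is the image of a rung.
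\end{proof}

We fix such a map $f$. Let $\rho$ be the maximal length of a pINP and let $\varepsilon$ be the minimal length of an edge.

\begin{lem}\label{lem:close}
There are an integer $k_1$ and a Nielsen class $N(x)$ for each generic point $x$, with the following property. Let $x,x'$ be generic and eventually identified, with $d(x,x')\leq\rho$ and $f^{k_1}(x)\neq f^{k_1}(x')$. Then $N(x)=N(x')$, and $f^{k_1}(x),f^{k_1}(x')$ are joined by a rung of this class. If $x,x'$ are the ends of a rung, then $N(x)$ is the class of the image of that rung under $f^{k_1}$.
\end{lem}

\begin{proof}
We first find $k_0$, independent of $x$ and $x'$, such that $f^{k_0}(x)$ and $f^{k_0}(x')$ are equal or joined by a rung.

The number of maximal legal segments in $[f^j(x),f^j(x')]$ is bounded in terms of $\rho$ and does not increase with $j$. Each of them has length at most $C_f$, because $x,x'$ are eventually identified. So the distances $d(f^j(x),f^j(x'))$ are uniformly bounded. The ordered pairs of edges containing $f^j(x)$ and $f^j(x')$ then belong to a fixed finite set of orbits. Let $k_0$ be its cardinality.

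Suppose that $f^{k_0}(x)\neq f^{k_0}(x')$. Choose $i<j\leq k_0$ for which the pairs of edges lie in the same orbit. Let $e,e'$ be the edges containing $z=f^i(x)$ and $z'=f^i(x')$. For some $\gamma\in G$, the map $F=\gamma f^{j-i}$ satisfies $F(e)\supset e$ and $F(e')\supset e'$. So it has fixed points $p\in e$ and $p'\in e'$. For large $n$, the legal segments $F^n([p,z])$ and $F^n([p',z'])$ have the same last point.

We have $e\neq e'$, since $F^n$ is injective on edges. If $p=p'$, then $F$ fixes the directions $e$ and $e'$ at $p$, and the two segments meet only at $p$. Therefore $p\neq p'$.

Now $[p,p']$ is a union of initial parts of these two legal segments. It is not legal, since $F$ fixes its endpoints. So it is a pINP. Its endpoints are vertices, so $F$ fixes the directions $e$ and $e'$, and the legs start with $e$ and $e'$. The legs have equal length and $F^n(z)=F^n(z')$, whence $d(p,z)=d(p',z')$. Thus $z,z'$ are joined by a rung, and so are $f^{k_0}(x),f^{k_0}(x')$.

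Choose $k_1$ with $\lambda^{k_1-k_0}\varepsilon>\rho$. Let $N(x)$ be the class of $f^{k_1-k_0}(v)$, where $v$ is a vertex closest to $f^{k_0}(x)$. If $f^{k_1}(x)\neq f^{k_1}(x')$, then any rung joining $f^{k_0}(x)$ to $f^{k_0}(x')$ has level less than $\varepsilon/2$. So $v$ is an endpoint of its pINP, and all the assertions follow.
\end{proof}

\subsection{The forest of blocks}

For each Nielsen class, consider the graph formed by the rungs of this class. Its components are called \emph{blocks}, and blocks of different classes are regarded as different. Let $\B$ be the bipartite graph in which each block is joined to the points that it contains. A rung $r$ determines a path $\beta(r)$ of length two in $\B$, which joins the ends of $r$ through its block.

\begin{lem}\label{lem:forest}
The graph $\B$ is a forest. Moreover, if $y\neq y'$ are generic and $k\geq1$, then at most one block meets both $f^{-k}(y)$ and $f^{-k}(y')$.
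\end{lem}

\begin{proof}
We use chains with coefficients in $\Z/2\Z$. Let $x,x'$ be generic and eventually identified, with $d(x,x')\leq\rho$. Set $\theta(x,x')=0$ if $f^{k_1}(x)=f^{k_1}(x')$. Otherwise let $\theta(x,x')$ be the path from $f^{k_1}(x)$ to $f^{k_1}(x')$ through the block of class $N(x)=N(x')$ given by Lemma \ref{lem:close}. This block is determined by either one of $x$ and $x'$. Hence
\[
 \theta(x,x')+\theta(x',x'')=\theta(x,x'')
\]
whenever the three terms are defined.

It follows that the sum of $\theta$ vanishes along any cyclic sequence $z_1,\dots,z_n$ of eventually identified generic points with consecutive distances at most $\rho$. Indeed, let $z_i$ be a point of the sequence farthest from a base point $o$. The four-point condition in $T$ gives
\[
 d(z_{i-1},z_{i+1})+d(z_i,o)\leq\rho+\max\big(d(z_{i-1},o),d(z_{i+1},o)\big)\leq\rho+d(z_i,o).
\]
So $z_i$ can be deleted without changing the sum, and we conclude by induction.

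Any cycle of $\B$ is the sum of the chains $\beta(r)$ along a closed path of rungs. Lift each of these rungs under $f^{k_1}$. By Lemma \ref{lem:connected}, we can connect the lifts into a closed path using rungs whose ends have the same image under $f^{k_1}$. By the last assertion of Lemma \ref{lem:close}, the sum of $\theta$ along this closed path is the given cycle. So the cycle is zero, and $\B$ is a forest.

Suppose that two distinct blocks meet both fibres. The geodesic between them in $\B$ passes through a point $z$ of $T$. By Lemma \ref{lem:connected}, the two blocks are also joined by a path of $\B$ whose points all lie in $f^{-k}(y)$. So $z\in f^{-k}(y)$. In the same way $z\in f^{-k}(y')$, a contradiction.
\end{proof}

\begin{lem}\label{lem:atleast}
Let $g$ be pseudo-periodic and let $N$ be the class of the pINPs in its axis. Every edge of $T$ lies in axial pINPs of at least two distinct classes of the orbit $G\cdot N$.
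\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $N$ and let $Y$ be the union of the axial pINPs of class $N$. Then $g\in H$, and $H$ acts cocompactly on $Y$. Since $g$ is not simple, every edge has a translate on its axis. So if the lemma fails, there is an edge $e$ on the axis of $g$ such that $\gamma e\subset Y$ only for $\gamma\in H$. In particular $G_e\subset H$.

Let $Z$ be a component of the forest obtained from $Y$ by deleting the open edges of $H\cdot e$. Its stabilizer in $H$ acts cocompactly on it. If $Z$ were infinite, it would contain the axis of an element of $H$. This element would be pseudo-periodic and simple. So $Z$ is finite, and we can choose $H$-equivariantly a vertex $p_Z\in Z$ fixed by the stabilizer of $Z$.

If $e$ joins $Z$ to $Z'$, replace it by an edge from $p_Z$ to $p_{Z'}$, and extend this $G$-equivariantly. This is possible because $G_e$ fixes both points. The result is a tree, because $Z$ and $Z'$ contain no translate of $e$. It has the same vertex stabilizers as $T$, so its minimal subtree $T'$ belongs to $\D$. The axis of $g$ in $T'$ consists of edges of $H\cdot e$. As $g$ is not simple, $T'$ has a single orbit of edges.

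Partition the directions of $T'$ by assigning to $\gamma e$ the coset $\gamma H$. By Lemma \ref{lem:blowup}, there is only one part at each vertex, so $H=G$. Then all loxodromic elements are pseudo-periodic, which contradicts the existence of a legal axis.
\end{proof}

Let $\B_0\subset\B$ be the union of the paths $\beta(r)$ over all axial rungs $r$. By Lemma \ref{lem:atleast} it contains every generic point, and all its vertices have valence at least two.

\begin{lem}\label{lem:two}
Every vertex of $\B_0$ has valence two in $\B_0$.
\end{lem}

\begin{proof}
Fix a generic point $y$. Let $U_k$ be the union of the edges of $\B_0$ incident to $f^{-k}(y)$. It is a finite forest, and its leaves are blocks.

A leaf contains a rung from a point of $f^{-k}(y)$ to a point $x'\notin f^{-k}(y)$. Then $y'=f^k(x')$ is joined to $y$ by a rung. By Lemma \ref{lem:forest}, distinct leaves give distinct points $y'$. So the number of leaves of $U_k$ is at most the number of pINPs through $y$. Consequently, the sum of the valences of the branch points of $U_k$ is bounded independently of $k$.

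Suppose that $\B_0$ has a vertex of valence at least three. Let $x$ be this vertex if it is a point, and one of its neighbours in $\B_0$ if it is a block. The situation is witnessed by finitely many rungs. These can be moved in parallel as $x$ varies among the generic points of a small interval $J$ inside an edge. If $J$ is small enough, a single iterate of $f$ identifies the ends of each of the rungs obtained in this way.

Hence, for large $k$, every point of $f^{-k}(y)\cap G\cdot J$ is a branch point of $U_k$ or is adjacent to one. The cardinality of this set is therefore bounded. But $f$ is expanding, so the segments $f^k(J)$ contain an unbounded number of translates of $y$. Each of them gives a different point of $f^{-k}(y)\cap G\cdot J$, a contradiction.
\end{proof}

\begin{lem}\label{lem:exactly}
Every edge of $T$ lies in exactly two axial pINPs, and these have different classes.
\end{lem}

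\begin{proof}
By Lemma \ref{lem:two}, exactly two classes occur at each edge. Let $\eta_1,\eta_2$ be axial pINPs of the same class which share an edge. We show that they are equal.

Let $z$ be an interior point of the common edge, and let $p_i$ be the endpoint of $\eta_i$ on the leg containing $z$. The segments $[p_i,z]$ are legal and $d(f^k(p_1),f^k(p_2))$ is bounded. So these segments have the same length, and their points $x_1,x_2$ at distance $t>0$ from $p_1,p_2$ are eventually identified. Note that $d(x_1,x_2)\leq\rho$.

Choose $t<\varepsilon/2$ so that $x_1,x_2$ are generic and so that $f^{k_1}$ sends the rung $r_i$ of $\eta_i$ at level $t$ to a rung $r_i'$. The rungs $r_1',r_2'$ have the same class. By Lemma \ref{lem:close}, the points $f^{k_1}(x_1),f^{k_1}(x_2)$ are equal or joined by a rung of this class. So $r_1',r_2'$ lie in one block. They are axial, so they have the same ends by Lemma \ref{lem:two}.

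By Lemma \ref{lem:forest}, the rungs $r_1,r_2$ then lie in one block too, and they have the same ends by Lemma \ref{lem:two}. The endpoints of $\eta_i$ are the vertices closest to the ends of $r_i$, so $\eta_1=\eta_2$.
\end{proof}

\subsection{The surface}

\begin{proof}[Proof of Theorem \ref{theo:structure}]
For a vertex $v$, let $W_v$ be the graph whose vertices are the directions at $v$, with one edge for each axial pINP containing $v$ in its interior. All pINPs ending at $v$ have the same class. By Lemma \ref{lem:exactly}, each vertex of $W_v$ has valence one or two, and those of valence one correspond to the axial pINPs ending at $v$. So the components of $W_v$ are cycles and non-trivial paths.

For each path component, concatenate the two pINPs which correspond to its ends. Doing this at all vertices gives a $G$-invariant family $\mathcal L$ of lines, such that each axial pINP is a piece of exactly one of them. A line of $\mathcal L$ has two pieces in the same orbit with the same orientation. Hence it is the axis of an element which preserves a Nielsen class. This element is pseudo-periodic, so it is not simple.

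The lines of $\mathcal L$ only cross turns contained in components of the graphs $W_v$. By Lemma \ref{lem:blowup}, all these graphs are connected. So at most two axial pINPs end at any vertex, and by (N2) every pseudo-periodic axis belongs to $\mathcal L$. This proves (i) and (ii).

For (iii), suppose that the subgroup contains loxodromic elements $g,g'$ with distinct axes. Let $\ell$ be the axis of $g$. The subgroup contains an element whose axis $\ell'\neq\ell$ shares with $\ell$ a segment longer than $2\|g\|_T$. Indeed, take $g'$ if the two axes share a ray, and $g^n(g')^n$ with $n$ large otherwise. Then $\ell$, $\ell'$ and $g\ell'$ are three pseudo-periodic axes through a common edge, contradicting (i).

By (iii) applied to its stabilizer, a Nielsen class carries at most one pseudo-periodic axis. By Lemmas \ref{lem:atleast} and \ref{lem:exactly}, the classes of all axial pINPs lie in one orbit. This proves (iv).
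\end{proof}

We now use \cite[Lemma 3]{PapinDetection}:
\begin{enumerate}[label=(N\arabic*),start=3]
\item A fully irreducible automorphism has no simple pseudo-periodic element.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{theo:surface} and Corollary \ref{cor:nonunimodular}]
Let $\Phi$ be fully irreducible and not pseudo-atoroidal, and let $f$ be given by Theorem \ref{theo:tt}. If $\lambda=1$, every loxodromic element is pseudo-periodic. By (N3), $G$ then has no proper special factor. By Corollary \ref{cor:nofactor} it is one of the excluded groups, and these are unimodular.

Otherwise Theorem \ref{theo:structure} applies, by (N3). Let $T$ be the tree it provides. Glue a strip $\ell\times[0,1]$ to $T$ along each pseudo-periodic axis $\ell$. By (i) and (ii) the result is a surface which deformation retracts onto $T$. Its boundary components correspond to the pseudo-periodic axes, and $G$ is transitive on them by (iv). A loxodromic element preserving such an axis preserves a Nielsen class, so it is pseudo-periodic.

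Consider an element which fixes an edge and preserves each of the two axes through it. It acts trivially on the cycles of (ii) at both ends of the edge, and by induction it acts trivially on $T$. So the kernel $C$ of the action on $T$ has index at most two in every edge stabilizer. It is infinite cyclic, and $G/C$ acts properly and cocompactly on the surface. Since $C$ is normal and elliptic, $G$ is unimodular.
\end{proof}

\section{Algorithm}\label{sec:algo}

The word problem in $G$ and the basic computations in trees of $\D$ are effective \cite[Section 1.1]{PapinDetection}. Let $f:T\to T$ be an expanding train track map for $\Phi$. Its \emph{Whitehead graph} at a vertex $v$ has the directions at $v$ as vertices, and the turns at $v$ crossed by iterated images of edges as edges. These graphs are computable. We need three more results of Papin.
\begin{enumerate}[label=(A\arabic*)]
\item One can decide whether a given loxodromic element is simple \cite[Corollary 2]{PapinWhitehead}.
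\item From $f$ one can compute finite generating sets of subgroups $G_1,\dots,G_n$ with two properties. Every pseudo-periodic element is conjugate into some $G_i$, and every loxodromic element of each $G_i$ is pseudo-periodic \cite[Theorem 6]{PapinDetection}.
\item Suppose that $A(f)$ is primitive and that no pseudo-periodic element is simple. Then $\Phi$ is fully irreducible if and only if all Whitehead graphs are connected \cite[Theorem 8]{PapinDetection}.
\end{enumerate}

\begin{prop}\label{prop:decidesimple}
There is an algorithm which takes an expanding train track representative of $\Phi$ and decides whether $\Phi$ has a simple pseudo-periodic element.
\end{prop}

\begin{proof}
Compute the groups $G_i$ of (A2). A finitely generated group is elliptic if and only if its generators and their pairwise products are elliptic \cite{Serre}. So we can discard the elliptic $G_i$ and find a loxodromic element $g_i$ in each of the others.

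We can decide whether $G_i$ preserves the axis of $g_i$. This amounts to comparing the axes of $g_i$ and $hg_ih^{-1}$ for each generator $h$. If two axes differ, this is seen in a finite ball. The stabilizer of a line is virtually abelian, so two loxodromic elements have the same axis if and only if some non-trivial powers of them commute. We run both searches in parallel.

If some $G_i$ does not preserve the axis of $g_i$, then a simple pseudo-periodic element exists by Theorem \ref{theo:structure} (iii). Otherwise every pseudo-periodic axis is a translate of the axis of some $g_i$. Being simple depends only on the endpoints of the axis, so it is enough to test the elements $g_i$ with (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Trees of $\D$ can be enumerated as minimal graphs of infinite cyclic groups, together with mutually inverse isomorphisms between their fundamental group and $G$. Representatives of the powers of $\Phi$ on these trees are finite data, so they can be enumerated as well. We search for one of the following:
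\begin{enumerate}[label=(\alph*)]
\item a representative of some $\Phi^k$, $k\geq1$, which preserves a proper essential subforest;
\item a train track representative of $\Phi$ with irreducible transition matrix.
\end{enumerate}
Both conditions can be checked. Whether a subforest is essential is read from the labels, and the train track property involves only finitely many orbits of turns.

The search terminates. If $\Phi$ is fully irreducible, (b) exists by Theorem \ref{theo:tt}. If it is not, some $\psi\in\Phi^k$ preserves the stabilizer of an essential component $Z$ of a proper subforest. For $v\in Z$ the group $\psi(G_v)$ fixes a vertex of $Z$. So we can build a $\psi$-equivariant representative sending $Z$ into $Z$, which gives (a).

If we find (a), then $\Phi$ is not fully irreducible, by Corollary \ref{cor:invariant}. Suppose that we find (b), and call the map $f$.
\begin{enumerate}
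\item If $\lambda=1$, every loxodromic element is pseudo-periodic. By (N3), $\Phi$ is fully irreducible if and only if $G$ has no proper special factor. Corollary \ref{cor:nofactor} decides this.
\item If $\lambda>1$ and $A(f)$ is not primitive, some power of $f$ preserves a proper subforest containing arbitrarily long paths. This subforest is essential, so $\Phi$ is not fully irreducible.
\item If $\lambda>1$ and $A(f)$ is primitive, apply Proposition \ref{prop:decidesimple}. If there is a simple pseudo-periodic element, $\Phi$ is not fully irreducible by (N3). If there is none, compute the Whitehead graphs and conclude with (A3).\qedhere
\end{enumerate}
\end{proof}

\end{document}
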